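\documentclass{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{as}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\EE}{\mathbb E}
\newcommand{\U}{\mathcal U}
\newcommand{\K}{\mathcal K}
\newcommand{\id}{\mathbf{id}}
\newcommand{\bt}{\mathbf t}
\newcommand{\one}{\mathbf 1}
\newcommand{\grad}{\nabla}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\argmin}{argmin}

\begin{document}

\title{The Lagrangian Exponential Formula for the Wasserstein Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The exponential formula for the Wasserstein metric identifies the limit of the measures produced by the discrete gradient flow. The scheme also moves particles, by one optimal transport map per step. We prove that the compositions of these maps converge strongly, on any convex domain and for every initial datum of finite energy. The energy is the sum of an internal energy of entropy or porous medium type and an arbitrary continuous, geodesically semiconvex functional, whose forces must be locally bounded only if the pressure vanishes faster than quadratically. The limit is the unique flow of the Wasserstein velocity. It is invertible, and almost every trajectory stays away from the vacuum.
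\end{abstract}

\maketitle

\section*{Introduction}

If $E$ is a smooth convex function on $\Rd$, the solution of $\dot u=-\grad E(u)$ is the limit of the implicit Euler scheme, each step of which is a minimization problem. Jordan, Kinderlehrer, and Otto \cite{JKO} discovered that the same procedure solves diffusion equations when it is carried out in the Wasserstein metric $W_2$. In terms of the \emph{proximal map}
\[ J_\tau\mu=\argmin_\nu\left\{W_2^2(\mu,\nu)/2\tau+E(\nu)\right\}, \]
the gradient flow $\mu_t$ is given by the \emph{exponential formula} $\mu_t=\lim_n J^n_{t/n}\mu_0$. Ambrosio, Gigli, and Savar\'e proved this for every $E$ that is semiconvex along generalized geodesics \cite{AGS}. Craig \cite{Craig} gave a second proof along the lines of Crandall and Liggett \cite{CL}, and the contraction property of $J_\tau$, left open there, has recently been established \cite{CCF}.

These results concern measures, but the scheme contains more information. Its $k$th step moves particles by the optimal transport map $\bt_k$ from $J_\tau^{k-1}\mu_0$ to $J_\tau^k\mu_0$. The gradient flow, in turn, solves a continuity equation $\partial_t\mu+\dv(\mu v)=0$. One therefore expects a \emph{Lagrangian exponential formula},
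\begin{equation}\label{LEF}
\lim_{n\to\infty}\bt_n\circ\dots\circ\bt_1=X_t \quad (\tau=t/n),\qquad \dot X_t=v_t(X_t),\quad X_0=\id .
\end{equation}
The compositions on the left form the implicit Euler scheme in the Hilbert space $L^2(\mu_0)$ for the functional $X\mapsto E(X\#\mu_0)$. In the presence of diffusion this functional is not semiconvex, so the Hilbertian theory does not apply. The right side is also problematic. The velocity is defined only where there is mass, it is irregular near the vacuum, and the theories of DiPerna--Lions \cite{DL} and Ambrosio \cite{A} do not provide a flow for it.

The problem goes back to Evans, Savin, and Gangbo \cite{ESG} and to Ambrosio, Lisini, and Savar\'e \cite{ALS}. The latter authors deduced convergence of the iterated maps from well-posedness of the limiting ODE, and applied this to nonlinear diffusions on bounded domains under hypotheses that make the velocity regular. Cavagnari, Savar\'e, and Sodini \cite{CSS} developed a complete Lagrangian theory for functionals that are convex along all couplings, a class that excludes diffusion. Jacobs \cite{Jac} constructed flow maps for the porous medium equation with exponent $m\geq2$, with growth terms but no drift, and for its Hele-Shaw limit. His method rests on Aronson--B\'enilan estimates and requires bounded initial data with a second order condition on the pressure. For linear Fokker--Planck equations, Cont \cite{Cont} obtained a flow under Sobolev or $BV$ hypotheses on the drift and on $\grad\log\rho$.

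In this paper, we prove (\ref{LEF}) for
\[ E(\mu)=\int_\Omega U(\rho)\,dx+G(\mu),\qquad \mu=\rho\,dx, \]
assuming nothing about the initial datum beyond $E(\mu_0)<\infty$ (Theorem \ref{main}). Here $\Omega$ is any open convex set, and the admissible $U$ include $s\log s$ and $s^m/(m-1)$ for all $m>1$. For the entropy, and for $m\leq2$, $G$ may be \emph{any} continuous functional that is semiconvex along geodesics. For $m>2$ we also ask that it exert locally bounded forces. In particular, the theorem covers the aggregation-diffusion equations
\[ \partial_t\rho=\Delta\rho^m+\dv\big(\rho\,(\grad V+\grad W*\rho)\big) \]
for all $m\geq1$ and all semiconvex $V$ and $W$ of at most quadratic growth, differentiable or not.

The proof has three parts. First, we read off regularity of the velocity from the defect in the convexity inequality between $\mu_t$ and $\mu_{t+h}$. This gives a nonsmooth version of the bound on $\iint\rho^m|Dv|^2$ known for smooth solutions \cite{OW,Jac}. Second, since the weight $\rho^m$ degenerates, we show that particles never reach the vacuum. This is the main difficulty, because no Aronson--B\'enilan estimate is available at this level of generality. We prove instead that the mass of the particles whose density crosses the band $[\delta,4\delta]$ is at most $C\delta\log^3(2/\delta)$. The argument chains together, along trajectories, time regularity estimates in the spirit of Alt and Luckhaus \cite{AL}. Third, we apply the logarithmic functional of Crippa and De Lellis \cite{CDL}, as refined by Bouchut and Crippa \cite{BC}. The velocity gradient need not be integrable at $t=0$, but finite energy limits its divergence to the square root of a logarithm, which this functional can absorb.

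The resulting flow is independent of the approximation. Every scheme that converges to $\mu_t$ with asymptotically minimal kinetic action has the same limiting trajectories (Theorem \ref{properties}). This may be useful for particle methods and for removing regularizations of $E$. We obtain no rate of convergence, and we do not treat fast diffusion or pressures that vanish on an interval, such as a pure height constraint.

\section{Convexity and Regularity of the Velocity}\label{sec1}

Section \ref{setting} lists our hypotheses and the known facts we use. In section \ref{subdiff} we split the subdifferential into a pressure force and a drift. In section \ref{gapsec} we estimate the defect in the convexity inequality, and in section \ref{regsec} we deduce Sobolev regularity of the velocity and a chain rule for the density.

\subsection{Energies and Gradient Flow}\label{setting}
Let $d\geq2$, let $\Omega\subseteq\Rd$ be nonempty, open, and convex, and write $\Omega_R=\Omega\cap B_R$. On $(\mathcal P_2(\Rd),W_2)$ we consider $E=\U+G$. Here $\U(\mu)=\int_\Omega U(\rho)\,dx$ if $\mu=\rho\,dx$ is concentrated on $\Omega$, and $\U(\mu)=+\infty$ otherwise.

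\begin{as}\label{asU}
$U\in C([0,\infty))\cap C^2((0,\infty))$ and $U(0)=0$. With the \emph{pressure} $P(s)=sU'(s)-U(s)$, the \emph{diffusivity} $\kappa(s)=P(s)/s$ is positive and nondecreasing, and $\kappa(2s)\leq K\kappa(s)$ for some $K$ and all $s>0$.
\end{as}

Setting $e(s)=U(s)/s$, we have
\begin{equation}\label{Ufacts}
se'(s)=\kappa(s),\qquad P'(s)\geq\kappa(s),\qquad U(s)\geq s\big(e(1)+\kappa(1)\log s\big).
\end{equation}
In particular, the inverse of $P$ is locally Lipschitz on $(0,\infty)$.

\begin{as}\label{asG}
$G:\mathcal P_2(\Rd)\to\R$ is continuous and $\lambda$-convex along geodesics for some $\lambda\leq0$. Moreover, at least one of the following holds.
\begin{enumerate}[(a)]
\item There is $c>0$ such that $\kappa(s)\geq cs$ for $s\leq1$.
\item For every $R$ there is $C_R$ such that $G((\id+\zeta)\#\mu)-G(\mu)\leq C_R\int|\zeta|\,d\mu$ whenever $\int|x|^2d\mu\leq R$, $|\zeta|\leq1$, and $\zeta=0$ outside $B_R$.
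\end{enumerate}
\end{as}

Condition (b) holds for $\int V\,d\mu+\frac12\iint W(x-y)\,d\mu\, d\mu$ if $V,W:\Rd\to\R$ are semiconvex and grow at most quadratically. It also holds for maxima of finitely many such functionals. Assumptions \ref{asU} and \ref{asG} are in force throughout.

By a theorem of Cavagnari, Savar\'e, and Sodini \cite[Section 9]{CSS}, when $d\geq2$, a real-valued continuous functional that is $\lambda$-convex along geodesics is $\lambda$-convex along the linear interpolation of every coupling. Thus $\zeta\mapsto G((\id+\zeta)\#\mu)$ is $\lambda$-convex and continuous on $L^2(\mu)$. Together with \cite[Proposition 9.3.9]{AGS}, this shows that $E$ is proper, coercive, lower semicontinuous, and $\lambda$-convex along generalized geodesics.

Fix $\mu_0\in D(E)$ and $T>0$. Let $\mu_t=\rho_t\,dx$ be the gradient flow, and let $\sigma(t)=|\partial E|(\mu_t)$ be its metric slope. We use the following facts \cite[Theorems 2.4.15, 4.0.4, 4.1.2]{AGS}. As $\tau\to0$, $J_\tau^{\lceil t/\tau\rceil}\mu_0\to\mu_t$ locally uniformly in $t$. The curve $\mu_t$ is absolutely continuous with speed $\sigma$. For $0\leq s\leq t$, $\mu\in D(E)$, and small $\tau$,
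\begin{equation}\label{energy}
E(\mu_s)-E(\mu_t)=\int_s^t\sigma^2,\qquad \Big(1+\frac{\lambda\tau}2\Big)\frac{W_2^2(\mu,J_\tau\mu)}{\tau}\leq E(\mu)-E(J_\tau\mu).
\end{equation}
The \emph{velocity} $v_t$ solves $\partial_t\mu+\dv(\mu v)=0$ in $\Rd$. For a.e.\ $t$, it lies in the $L^2(\mu_t)$ closure of the gradients of test functions, has norm $\sigma(t)$, and satisfies
\begin{equation}\label{tangent}
(\bt_{\mu_t}^{\mu_{t+h}}-\id)/h\to v_t\quad\text{in }L^2(\mu_t)\text{ as }h\downarrow0,
\end{equation}
where $\bt_\mu^\nu$ denotes the optimal transport map \cite[Theorem 8.3.1, Propositions 8.4.5--8.4.6]{AGS}. The norm of the left side is at most $h^{-1}\int_t^{t+h}\sigma$, so (\ref{tangent}) also holds in $L^2(\mu_t\,dt)$ on $(0,T)$.

Constants $c,C$ may depend on $\Omega$, $E$, $\mu_0$, $T$, and the radius $R$ under consideration. They do not depend on the small parameters $h,\ell,\delta,\eps$ unless we say so. Constants $C_\chi$ may also depend on a function $\chi$.

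\subsection{Pressure and Drift}\label{subdiff}
We will twice use the following truncation of a Brenier potential $\varphi$. For a compact convex set $Z$ that meets the domain of $\varphi^*$, let $\varphi_Z(x)=\sup_{y\in Z}(x\cdot y-\varphi^*(y))$. This is a convex function on $\Rd$ with gradient in $Z$. Its gradient and Alexandrov Hessian agree with those of $\varphi$ a.e.\ on $\{\grad\varphi\in Z\}$.

\begin{lem}\label{pressure}
Let $\mu=\rho\,dx\in D(|\partial E|)$ and abbreviate $P(\rho)$ by $P$. Then $P\in W^{1,1}(\Omega)$, and there is $b\in L^2(\mu)$ with the following properties.
\begin{enumerate}[(i)]
\item $G((\id+\zeta)\#\mu)\geq G(\mu)+\la b,\zeta\ra+\frac\lambda2\|\zeta\|^2$ for all $\zeta\in L^2(\mu)$.
\item $\xi=\grad P/\rho+b$ satisfies $\|\xi\|_{L^2(\mu)}\leq|\partial E|(\mu)$, and $\|b\|_{L^2(\mu)}\leq C$.
\item Under (b), for each $R$ we may modify $b$ on a $\mu$-null set so that $\|b\|_{L^\infty(B_R)}+|Db|(B_R)\leq C$.
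\end{enumerate}
The constants are uniform for $\mu$ in compact subsets of $\mathcal P_2(\Rd)$.
\end{lem}

\begin{proof}
For $s\geq2$ we have $e(s)-e(1)\geq e(s)-e(s/2)\geq K^{-1}\kappa(s)\log2$. Hence $P(s)\leq C(s+|U(s)|)$ for all $s$, and $P\in L^1$. For $\zeta\in C_c^\infty(\Omega;\Rd)$ and small $\eps$,
\[ \U((\id+\eps\zeta)\#\mu)=\int e\big(\rho/\det(I+\eps D\zeta)\big)\,d\mu . \]
Since $\kappa(2\rho)\leq K\kappa(\rho)$, dominated convergence shows that the derivative at $\eps=0$ is $-\int P\dv\zeta$.

The fields $b$ satisfying (i) form the subdifferential $\mathcal B$ at $0$ of a continuous $\lambda$-convex function on $L^2(\mu)$. So $\mathcal B$ is nonempty, convex, and weakly compact. It is bounded uniformly in $\mu$, because $G$ is bounded on a neighborhood of any compact set. By the definition of the slope,
\[ -\int P\dv\zeta+\max_{b\in\mathcal B}\la b,\zeta\ra+|\partial E|(\mu)\|\zeta\|\geq0\qquad\text{for }\zeta\in C_c^\infty(\Omega;\Rd). \]
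It follows that $\grad P=\rho p$ with $p\in L^2(\mu)$. By density, the closed convex set $p+\mathcal B+\{\|\cdot\|\leq|\partial E|(\mu)\}$ has nonnegative support function, so it contains $0$. This proves (ii).

If $\mathbf s\#\mu=\mu$, then $\|\mathbf s-\id\|^2=-2\la\id,\mathbf s-\id\ra$, and (i) gives $\la b-\lambda\id,\mathbf s-\id\ra\leq0$. As $\mu$ has no atoms, such maps are dense among the couplings of $\mu$ with itself. Therefore $b-\lambda\id$ is an optimal map, and equals $\grad\varphi$ for a convex $\varphi$. Under (b), property (i) gives $|b|\leq C$ $\mu$-a.e.\ in $B_R$. We may then replace $\varphi$ by $\varphi_Z$ for a ball $Z$ of radius $C$. A Lipschitz convex function has its Hessian measure on $B_R$ bounded in terms of its Lipschitz constant, which proves (iii).
\end{proof}

\subsection{The Convexity Gap}\label{gapsec}
Let $\mu$ be as in Lemma \ref{pressure}, let $\nu\in D(E)$, and write $\bt=\bt_\mu^\nu=\grad\varphi$. Let $A\geq0$ be the Alexandrov Hessian of $\varphi$. By McCann's Jacobian equation \cite{McC}, $\mu$-a.e.\ we have $\det A>0$, and the density of $\nu$ at $\bt(x)$ is $\hat\rho(x)=\rho(x)/\det A(x)$. Define
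\begin{align*}
S&=-\int_\Omega\grad P\cdot(\bt-\id)-\int_\Omega P\tr(A-I),\\
\gamma&=e(\hat\rho)-e(\rho)+\kappa(\rho)\tr(A-I).
\end{align*}
The inequality $S\geq0$ is familiar \cite[Lemma 10.4.5]{AGS}. We need to know that $S$ also controls the error in other integrations by parts.

\begin{lem}\label{ibp}
We have $0\leq S<\infty$. If $f\in W^{1,1}(\Omega)$ satisfies $|f|\leq C_0P$ and $|\grad f|\leq C(|\grad P|+\rho)$, then
\begin{equation}\label{ibp1}
\Big|\int_\Omega\grad f\cdot(\bt-\id)+f\tr(A-I)\Big|\leq C_0S .
\end{equation}
If in addition $f$ has compact support in $\Omega$, then for all $i,j$,
\begin{equation}\label{ibp2}
\Big|\int_\Omega\partial_jf\,(\bt-\id)_i+f(A-I)_{ij}\Big|\leq C_0S .
\end{equation}
\end{lem}

\begin{proof}
Take $C_0=1$. Let $B$ be one of the matrix fields $PI$, $(P\pm f)I$, or, for compactly supported $f$, $PI\pm f\,e_i\otimes e_j$. Then $B:M\geq0$ for every symmetric $M\geq0$. All claims follow from
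\begin{equation}\label{Bineq}
\int_\Omega\dv B\cdot(\bt-\id)+B:(A-I)\leq0 .
\end{equation}
Let $Z=\overline\Omega\cap\overline B_N$, and let $\tilde\bt$ be a mollification of $\grad\varphi_Z$. It is smooth and bounded, it takes values in $\overline\Omega$, and $D\tilde\bt\geq0$. With $(\tilde\bt,D\tilde\bt)$ in place of $(\bt,A)$, the left side of (\ref{Bineq}) equals the boundary integral of $B(\tilde\bt-\id)\cdot n$. This is nonpositive, since $\Omega$ is convex and $B$ is a nonnegative multiple of $I$ near $\partial\Omega$. There is no contribution from infinity, because $|B|+(1+|x|)|\dv B|$ is integrable.

Now remove the mollification and then send $N\to\infty$. Apply Fatou's lemma to $B:D\tilde\bt$, and dominated convergence to the other terms. The latter is justified because $|\grad\varphi_Z|\leq|\bt|$ $\mu$-a.e.\ and $\dv B/\rho\in L^2(\mu)$.
\end{proof}

\begin{prop}[convexity gap]\label{gap}
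We have
\begin{equation}\label{gapineq}
S+\int\gamma\,d\mu\leq E(\nu)-E(\mu)-\la\xi,\bt-\id\ra-\frac\lambda2W_2^2(\mu,\nu).
\end{equation}
Furthermore, for every $\delta>0$,
\begin{align}
\gamma&\geq c\,\kappa(\rho)\min\{|A-I|^2,|A-I|\}, \label{g1}\\
\gamma&\geq c\,\kappa(\delta)\qquad\text{where }\rho\leq\delta/4\text{ and }\hat\rho\geq\delta. \label{g2}
\end{align}
\end{prop}

\begin{proof}
Since $\U(\nu)=\int e(\hat\rho)\,d\mu$, we have
\[ S+\int\gamma\,d\mu=\U(\nu)-\U(\mu)-\int\grad P\cdot(\bt-\id). \]
Adding Lemma \ref{pressure}(i) gives (\ref{gapineq}). Next,
\[ \gamma=\int_\rho^{\hat\rho}(\kappa(s)-\kappa(\rho))\frac{ds}s+\kappa(\rho)\big[\tr(A-I)-\log\det A\big]. \]
The first term is nonnegative, and (\ref{g1}) follows from the second by diagonalizing $A$. In the situation of (\ref{g2}), the first term is at least $(\kappa(\delta/2)-\kappa(\rho))\log2$. The second is at least $c\kappa(\rho)$, since $\det A\leq1/4$. Their sum is at least $c\kappa(\delta/2)\geq c\kappa(\delta)/K$.
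\end{proof}

We call $\chi:[0,\infty)\to\R$ \emph{$\delta$-admissible} if it is bounded, locally Lipschitz, constant on $[0,\delta]$, and $\|\chi\|_*=\sup|s\chi'(s)|<\infty$.

\begin{lem}\label{pointwise}
Let $\chi$ be $\delta$-admissible, and let $\mathcal A=\{\rho\geq\delta/4,\ |A-I|\leq1/2\}$. Then
\[ |\chi(\hat\rho)-\chi(\rho)|^2\leq C\|\chi\|_*^2\,\gamma/\kappa(\delta)\ \text{ on }\mathcal A,\qquad |\chi(\hat\rho)-\chi(\rho)|\leq C_\chi\gamma\ \text{ off }\mathcal A . \]
If also $\chi\in C^2$ and $s^2\chi''$ is bounded, then $\mu$-a.e.
\[ |\chi(\hat\rho)-\chi(\rho)+\rho\chi'(\rho)\tr(A-I)|\leq C_\chi\gamma . \]
\end{lem}

\begin{proof}
On $\mathcal A$, use Taylor's theorem and (\ref{g1}). Where $\rho\geq\delta/4$ and $|A-I|>1/2$, the left sides are at most $C_\chi|A-I|$, and (\ref{g1}) applies again. Where $\rho<\delta/4$, they are bounded and vanish unless $\hat\rho\geq\delta$, so (\ref{g2}) applies.
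\end{proof}

We now take $\mu=\mu_t$ and $\nu=\mu_{t+h}$. By Cauchy--Schwarz, the right side of (\ref{gapineq}) is at most
\[ R_h(t)=E(\mu_{t+h})-E(\mu_t)+\sigma(t)W_2(\mu_t,\mu_{t+h})-\frac\lambda2W_2^2(\mu_t,\mu_{t+h}). \]

\begin{prop}\label{flowgap}
For a.e.\ $t$, $v_t=-\grad P/\rho_t-b_t$. Moreover, for $0<h\leq1$,
\begin{equation}\label{key}
\int_0^T\!\!\int_\Omega\frac{|\grad P|^2}\rho\,dx\,dt<\infty,\qquad \int_0^Tt\,R_h(t)\,dt\leq Ch^2 .
\end{equation}
\end{prop}

\begin{proof}
The left side of (\ref{gapineq}) is nonnegative. Dividing by $h$ and using (\ref{energy}) and (\ref{tangent}) gives $\la\xi_t,v_t\ra\leq-\sigma(t)^2$ for a.e.\ $t$. As $\|\xi_t\|\leq\sigma(t)=\|v_t\|$, we get $v_t=-\xi_t$. The first bound in (\ref{key}) now follows from Lemma \ref{pressure}(ii). Since $\alpha\beta-\beta^2\leq(\alpha^2-\beta^2)/2$,
\[ R_h(t)\leq\frac12\int_0^h\big(\sigma^2(t)-\sigma^2(t+r)\big)\,dr+|\lambda|h\int_t^{t+h}\sigma^2 . \]
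A change of variables gives $\int_0^Tt\,(\sigma^2(t)-\sigma^2(t+r))\,dt\leq r\int_0^T\sigma^2$, which proves the second bound.
\end{proof}

\subsection{Regularity of the Velocity and the Density}\label{regsec}

\begin{prop}[Sobolev regularity]\label{sobolev}
Let $\chi\in C_c^1((0,\infty))$ and $z=\chi(\rho)v$. Then $z_t\in W^{1,1}(\Omega)$ for a.e.\ $t$, and $|Dz|\leq g_1+g_2$, where
\[ \int_0^Tt\,\|g_1(t)\|_{L^2(\Omega)}^2\,dt<\infty,\qquad g_2\in L^1((0,T)\times\Omega). \]
\end{prop}

\begin{proof}
Let $\mathcal D(t)=\liminf_nn^2R_{1/n}(t)$. By (\ref{key}) and Fatou's lemma, $\int_0^Tt\,\mathcal D\,dt<\infty$. Fix $t$ such that $\mathcal D(t)<\infty$ and (\ref{tangent}) holds, and let $h\to0$ along a sequence that attains the lower limit. Put $F_h=h^{-1}(A-I)\one_{\{|A-I|\leq1\}}$. By Proposition \ref{gap},
\[ \int P|F_h|^2\leq C\frac{R_h}{h^2},\qquad \frac Sh+\int P\,\Big|\frac{A-I}h-F_h\Big|\leq C\frac{R_h}h\to0 . \]
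Let $F$ be a weak limit point of $F_h$ in $L^2(P\,dx)$, so that $\int P|F|^2\leq C\mathcal D(t)$. Apply (\ref{ibp2}) to $f=\zeta\chi(\rho)$ with $\zeta\in C_c^\infty(\Omega)$, divide by $h$, and pass to the limit. This gives $\int v_i\partial_jf+fF_{ij}=0$, that is,
\[ Dz=\chi(\rho)F+v\otimes\grad\chi(\rho). \]
The first term has squared $L^2$ norm at most $C_\chi\mathcal D(t)$. The second is bounded by $C_\chi(\rho|v|^2+|\grad P|^2/\rho)$, which is integrable by (\ref{key}).
\end{proof}

\begin{prop}[chain rule]\label{chain}
Suppose $H\in C^2([0,\infty))$ vanishes near $0$ and $H''$ has compact support. Then for every $\zeta\in C_c^\infty(\Rd)$, in the sense of distributions on $(0,T)$,
\begin{equation}\label{chaineq}
\frac d{dt}\int_\Omega\zeta H(\rho_t)\,dx=\int\grad\big(\zeta H'(\rho_t)\big)\cdot v_t\,d\mu_t .
\end{equation}
\end{prop}

\begin{proof}
Set $\chi(s)=H(s)/s$ and $L(s)=sH'(s)-H(s)=s^2\chi'(s)$. All of Lemma \ref{pointwise} applies to $\chi$. The increment of $\int\zeta H(\rho)=\int\zeta\chi(\rho)\,d\mu$ between times $t$ and $t+h$ is
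\[ \int(\zeta\circ\bt-\zeta)\chi(\rho)\,d\mu+\int\zeta\,(\chi(\hat\rho)-\chi(\rho))\,d\mu+\int(\zeta\circ\bt-\zeta)(\chi(\hat\rho)-\chi(\rho))\,d\mu . \]
We evaluate each term up to $O(R_h+W_2^2(\mu_t,\mu_{t+h}))$. The first is $\int H(\rho)\grad\zeta\cdot(\bt-\id)\,dx$. The second is $-\int\zeta L(\rho)\tr(A-I)\,dx$ by Lemma \ref{pointwise}, and hence $\int\grad(\zeta L(\rho))\cdot(\bt-\id)\,dx$ by (\ref{ibp1}). The third is negligible, since $|\chi(\hat\rho)-\chi(\rho)|^2\leq C_\chi\gamma$. Finally,
\[ H(\rho)\grad\zeta+\grad(\zeta L(\rho))=\rho\grad(\zeta H'(\rho)), \]
and $\grad(\zeta H'(\rho))\in L^2(\mu_t\,dt)$ by (\ref{key}). Divide by $h$ and use (\ref{tangent}) and (\ref{key}).
\end{proof}

The chain rule shows that little dissipation takes place at low densities.

\begin{lem}\label{band}
Under (b), for $0<\delta\leq1$,
\[ \int_0^T\!\!\int_{\Omega_R}\one_{\{\delta\leq\rho\leq4\delta\}}|\grad P|^2\leq C\delta^2\kappa(\delta). \]
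\end{lem}

\begin{proof}
Choose a smooth $\theta$ with $\theta(0)=0$ and $0\leq\theta'\leq1/P(\delta)$, such that $\theta'=1/P(\delta)$ on $[P(\delta),P(4\delta)]$ and $\theta'=0$ outside $[P(\delta/2),P(8\delta)]$. Its final value satisfies $\theta_\infty\leq P(8\delta)/P(\delta)\leq C$. Define
\[ H(s)=\int_0^s\big(\theta(P(r))-\theta_\infty\big)\,dr,\qquad Q(p)=\int_0^p(\theta-\theta_\infty),\qquad L=sH'-H . \]
Then $|H|+|sH'|+|L|+|Q|\leq C\delta$. Equation (\ref{chaineq}) holds for this $H$, because it holds for $H(s)+\theta_\infty s$ and for linear functions. Take $\zeta\geq0$ supported in $B_{2R}$ with $\zeta=1$ on $B_R$. Substituting $\rho v=-\grad P-\rho b$ gives
\begin{multline*}
\frac d{dt}\int_\Omega\zeta H(\rho)+\int_\Omega\zeta\theta'(P)|\grad P|^2\\
=-\int_\Omega\grad\zeta\cdot\grad Q(P)-\int_\Omega\zeta b\cdot\grad L(\rho)-\int_\Omega\rho H'(\rho)\,b\cdot\grad\zeta .
\end{multline*}
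For a bounded $BV$ field $Y$ supported in $B_{2R}$ and a bounded $w\in W^{1,1}(\Omega)$, mollifying $Y$ and integrating by parts gives
\[ \Big|\int_\Omega Y\cdot\grad w\Big|\leq C\|w\|_\infty\big(\|Y\|_\infty+|DY|(\Rd)\big). \]
By Lemma \ref{pressure}(iii), the right side of the identity is therefore $O(\delta)$. Integrating in time gives $\iint\zeta\theta'(P)|\grad P|^2\leq C\delta$, which is the claim.
\end{proof}

\section{Lagrangian Exponential Formula}\label{sec2}

We now pass from densities to trajectories. In section \ref{contsec} we show that the density is continuous along almost every trajectory. In sections \ref{vacsec} and \ref{initsec} we show that it stays away from $0$ and $\infty$, first at positive times and then as $t\to0$. Proposition \ref{sobolev} then applies along whole trajectories, and section \ref{uniqsec} deduces their uniqueness. The exponential formula follows in section \ref{mainsec}.

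\subsection{The Density Along Trajectories}\label{contsec}

\begin{defi}
A \emph{Lagrangian representation} is a probability measure $\eta$ on $C([0,T];\Rd)$ under which $X_t$ has law $\mu_t$ for every $t$, and almost every path $X$ is absolutely continuous with $\dot X_t=v_t(X_t)$ for a.e.\ $t$.
\end{defi}

Representations exist by the superposition principle \cite[Theorem 8.2.1]{AGS}. We fix an arbitrary one, write $\EE$ for its expectation, and let $\K_R$ be the event that the path stays in $B_R$. Note that $\EE\int_0^T|\dot X|^2=\int_0^T\sigma^2$.

Let $M$ be the Hardy--Littlewood maximal operator, acting on functions on $\Omega_R$ extended by zero. For $w\in W^{1,1}(\Omega_R)$ and $x,y\in\Omega_R$ outside a Lebesgue null set, we have the standard inequality \cite{Haj}
\begin{equation}\label{lusin}
|w(x)-w(y)|\leq C|x-y|\big(M|\grad w|(x)+M|\grad w|(y)\big).
\end{equation}

\begin{prop}\label{continuity}
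Almost surely, there is a continuous function $r:(0,T]\to[0,\infty)$ with $r(t)=\rho_t(X_t)$ for a.e.\ $t$. If $\chi$ is $\delta$-admissible, then $a=\chi(r)\in H^1_{\rm loc}((0,T])$ almost surely, and
\begin{equation}\label{pathH1}
\EE\int_0^Tt\,|a'(t)|^2\,dt\leq C\|\chi\|_*^2/\kappa(\delta).
\end{equation}
\end{prop}

\begin{proof}
Let $u=\chi(\rho)$ and $a(t)=u_t(X_t)$. We first give (\ref{lusin}) a form that tolerates unbounded densities. By (\ref{key}), the function $w=\max(\rho,\delta)^{1/2}$ satisfies $\grad w\in L^2((0,T)\times\Omega)$. Since $\chi$ and $s\chi'$ are bounded,
\[ |u(x)-u(y)|\leq C_\chi\frac{|w(x)-w(y)|}{\max(w(x),w(y))}\leq|x-y|\,(g(x)+g(y)) \]
on $\Omega_{R+1}$, where $g=C_\chi M|\grad w|/w$. As $\rho\leq w^2$, we have $g\in L^2(\mu_t\,dt)$.

Let $Y=\bt_{\mu_t}^{\mu_{t+h}}(X_t)$. Like $X_{t+h}$, it has law $\mu_{t+h}$, and
\[ a(t+h)-a(t)=\big[u_{t+h}(X_{t+h})-u_{t+h}(Y)\big]+\big(\chi(\hat\rho)-\chi(\rho)\big)(X_t). \]
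Both $(X_{t+h}-X_t)/h$ and $(Y-X_t)/h$ converge to $v_t(X_t)$ in $L^2(dt\otimes\eta)$. Also, $\eta(|Y-X_t|\geq1)\leq W_2^2(\mu_t,\mu_{t+h})$. Hence the bracket, restricted to $\K_R$, has $L^1(dt\otimes\eta)$ norm at most
\[ 2\|g\|_{L^2(\mu_tdt)}\|X_{t+h}-Y\|_{L^2(dt\otimes\eta)}+C_\chi h^2=o(h). \]
By Lemma \ref{pointwise} and (\ref{key}), the last term divided by $h$ is a sum of two functions. One has squared norm at most $C\|\chi\|_*^2/\kappa(\delta)$ in $L^2(t\,dt\otimes\eta)$. The other tends to $0$ in $L^1(t\,dt\otimes\eta)$. A weak limit of the first is therefore the distributional derivative of $a$ for almost every path. This proves (\ref{pathH1}).

Apply this to $\chi(s)=\log\min(\max(s,\delta),N)$, for which $\|\chi\|_*=1$, and let $N\to\infty$. Since $\rho_t(X_t)$ is finite for a.e.\ $t$, the function $\log\max(\rho_t(X_t),\delta)$ belongs to $H^1_{\rm loc}((0,T])$ almost surely. Letting $\delta=1/n\to0$ gives the continuous representative $r$.
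\end{proof}

\subsection{Trajectories Avoid the Vacuum}\label{vacsec}
A \emph{$\delta$-crossing} is an interval $[t_1,t_2]\subset(0,T]$ on which $\delta\leq r\leq4\delta$ and for which $\{r(t_1),r(t_2)\}=\{\delta,4\delta\}$. Fix a smooth nondecreasing $\chi_1$ that equals $0$ on $[0,1]$ and $1$ on $[4,\infty)$. In this section and the next,
\[ \chi(s)=\chi_1(s/\delta),\qquad u=\chi(\rho),\qquad a=\chi(r),\qquad \beta(t)=\one_{\K_R}\one_{\{\delta\leq r(t)\leq4\delta\}}. \]
Thus $|a(t_2)-a(t_1)|=1$ on a $\delta$-crossing, and $\|\chi\|_*$ does not depend on $\delta$. For every $\psi\geq0$,
\begin{equation}\label{mass}
\EE\int_0^T\beta(t)\,\psi(t,X_t)\,dt\leq4\delta\int_0^T\!\!\int_{\Omega_R}\psi\,dx\,dt .
\end{equation}

We use averages adapted to the convexity of $\Omega$. Fix $k\in C_c^\infty(\Omega)$ with $k\geq0$ and $\int k=1$, and take $R$ so large that $k$ is supported in $B_R$. For $0<\ell\leq1/2$ and $x\in\overline\Omega$, set
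\[ w_\ell(x)=\int w\big((1-\ell)x+\ell z\big)\,k(z)\,dz . \]
This is a convolution at scale $\ell$ evaluated at $(1-\ell)x$, and it makes sense for distributions on $\Omega$. For $x\in\Omega_R$ it involves only values in $\Omega_R$. With all norms taken on $\Omega_R$, the usual estimates hold: $\|w_\ell\|_1$ is bounded by a constant times the total variation of $w$, and
\begin{equation}\label{moll}
\|(\dv q)_\ell\|_2\leq C\ell^{-1}\|q\|_2,\qquad \|\grad w_\ell\|_2+\ell^{-1}\|w-w_\ell\|_2\leq C\|\grad w\|_2 .
\end{equation}
With $y=(1-\ell)x+\ell z$, we also have
\[ (\dv(wb))_\ell(x)-b(x)\cdot\grad w_\ell(x)=-\frac1\ell\int w(y)\,\grad k(z)\cdot\big[b(y)-(1-\ell)b(x)\big]\,dz , \]
and consequently
\begin{equation}\label{comm}
\|(\dv(wb))_\ell-b\cdot\grad w_\ell\|_1\leq C\|w\|_\infty\big(\|b\|_{L^\infty(B_R)}+|Db|(B_R)\big).
\end{equation}

\begin{thm}[crossing estimate]\label{crossing}
Fix $s\in(0,T)$, and let $\pi_\delta$ be the probability that $\K_R$ occurs and $[s,T]$ contains a $\delta$-crossing. Then $\pi_\delta\to0$ as $\delta\to0$. Under (b), for $\delta\leq1$,
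\[ \pi_\delta\leq C\delta\log^3(2/\delta)+C\delta/s . \]
Consequently, $r>0$ on $(0,T]$ almost surely.
\end{thm}

\begin{proof}
Write $\kappa=\kappa(\delta)$. Under (a), Cauchy--Schwarz, (\ref{pathH1}), and (\ref{mass}) give
\[ \pi_\delta\leq\EE\int_s^T\beta|a'|\leq C\Big(\frac\delta{s\kappa}\Big)^{1/2}\big|\{(t,x)\in(0,T)\times\Omega_R:\delta\leq\rho\leq4\delta\}\big|^{1/2}\to0 . \]
From now on we assume (b).

\emph{Step 1: the equation for $u$.} Define
\[ q=\chi'(\rho)\grad P,\qquad f=\chi''(\rho)\grad\rho\cdot\grad P,\qquad p=\one_{\{\delta\leq\rho\leq4\delta\}}\grad P/\rho . \]
Where $\delta\leq\rho\leq4\delta$, we have $|\grad\rho|\leq|\grad P|/\kappa$ and $v=-p-b$. Lemma \ref{band} gives, on $(0,T)\times\Omega_R$,
\begin{equation}\label{scaling}
\|q\|_2^2+\|p\|_2^2\leq C\kappa,\qquad\|\grad u\|_2^2\leq C/\kappa,\qquad\|f\|_1\leq C .
\end{equation}
Let $L=\rho\chi'(\rho)-\chi(\rho)$, so that $|L|\leq C$. Proposition \ref{chain} with $H=\chi$ reads
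\[ \partial_tu=\dv q-f+\dv(ub)+\big[\dv(Lb)-b\cdot\grad L\big]. \]
Mollifying $b$ shows that the bracket is a measure of total variation at most $C\|L\|_\infty|Db|(B_R)$ on $\Omega_R$. By (\ref{comm}) and Lemma \ref{pressure}(iii),
\[ \partial_tu_\ell-b\cdot\grad u_\ell=(\dv q)_\ell+\omega^\ell,\qquad\|\omega^\ell\|_{L^1((0,T)\times\Omega_R)}\leq C . \]
The function $u_\ell$ is absolutely continuous in $t$ with values in $C^1(\overline{\Omega_R})$. So, almost surely, for a.e.\ $t$ with $\beta(t)=1$,
\begin{equation}\label{along}
\frac d{dt}\,u_\ell(t,X_t)=\big((\dv q)_\ell+\omega^\ell-p\cdot\grad u_\ell\big)(t,X_t).
\end{equation}

\emph{Step 2: one time scale.} For $n\geq0$, let
\[ \tau_n=2^{-n}T,\qquad\ell=\ell_n=\tfrac12\big(2^{-n}\kappa/\kappa(1)\big)^{1/2},\qquad a_n(t)=u_{\ell_n}(t,X_t). \]
Thus $\ell_n^2=c\kappa\tau_n$. Evaluating integrands at $(t,X_t)$, define
\begin{gather*}
\mathsf A_n=\frac1{\tau_n}\int_0^T\beta\,|a-a_n|^2\,dt,\qquad \mathsf B_n=\tau_n\int_0^T\beta\,|(\dv q)_\ell|^2\,dt,\\
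\mathsf C_n=\int_0^T\beta\,\big(|\omega^\ell|+|p||\grad u_\ell|\big)\,dt .
\end{gather*}
In the bounds provided by (\ref{mass}), (\ref{moll}), and (\ref{scaling}), the powers of $\kappa$ and $\tau_n$ cancel, and
\begin{equation}\label{onescale}
\EE(\mathsf A_n+\mathsf B_n+\mathsf C_n)\leq C\delta .
\end{equation}
Let $I$ be an interval with $\tau_n/2<|I|\leq\tau_n$ on which $\beta=1$. By (\ref{along}), the oscillation of $a_n$ on $I$ is at most $\mathsf B_n^{1/2}+\mathsf C_n$. Hence there is a constant $\alpha$ such that
\[ \frac1{|I|}\int_I|a-\alpha|\,dt\leq\epsilon_n:=(2\mathsf A_n)^{1/2}+\mathsf B_n^{1/2}+\mathsf C_n . \]
In particular, the means of $a$ over $I$ and over either half of $I$ differ by at most $3\epsilon_n$.

\emph{Step 3: chaining.} Suppose $\K_R$ occurs and $[t_1,t_2]\subset[s,T]$ is a $\delta$-crossing. Halve it repeatedly toward $t_1$ until its length is at most $\tau_N$, and do the same toward $t_2$. On each of the two final intervals, the oscillation of $a$ is at most $\tau_N^{1/2}\|a'\|_{L^2(s,T)}$. Therefore
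\[ 1=|a(t_2)-a(t_1)|\leq6\sum_{n<N}\epsilon_n+2\tau_N^{1/2}\|a'\|_{L^2(s,T)} . \]
So either $\epsilon_n\geq1/(12N)$ for some $n<N$, or $\tau_N\|a'\|^2_{L^2(s,T)}\geq1/16$. By Markov's inequality, (\ref{onescale}), and (\ref{pathH1}),
\[ \pi_\delta\leq CN^3\delta+C2^{-N}/(s\kappa). \]
Choose the least $N\geq1$ with $2^{-N}\leq\delta\kappa$. The doubling condition gives $\kappa\geq c\delta^{\log_2K}$, so $N\leq C\log(2/\delta)$. This proves the bound.

Finally, $r(t)>0$ for a.e.\ $t$ almost surely, since $X_t$ has density $\rho_t$. A path on which $r$ vanishes somewhere in $[s,T]$ thus has a $\delta$-crossing in $[s,T]$ for every small $\delta$. Such paths form a null set in $\K_R$, and $s$ and $R$ are arbitrary.
\end{proof}

\subsection{Behavior at the Initial Time}\label{initsec}
The bound (\ref{pathH1}) allows slow oscillations of $r$ as $t\to0$. We rule them out by comparing $u$ with its initial trace at a Lebesgue point.

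\begin{thm}\label{bounds}
Almost surely, $0<\inf_{(0,T]}r\leq\sup_{(0,T]}r<\infty$.
\end{thm}

\begin{proof}
Fix any $\delta>0$, and allow constants to depend on it. We claim that, almost surely on $\K_R$, there is $\eps>0$ such that $(0,\eps]$ contains no $\delta$-crossing.

By Proposition \ref{chain} and (\ref{key}), $\partial_tu=\dv F+f$ in $(0,T)\times\Omega$, where now
\[ F=-\rho\chi'(\rho)v\in L^2,\qquad f=\rho v\cdot\grad\chi'(\rho)\in L^1 . \]
In particular, $u$ has a bounded weak trace $u(0,\cdot)$. Extend $F$ and $f$ by zero, and put
\[ m_\ell(x)=\ell^{-d}\int_0^{\ell^2}\!\!\int_{B_{C\ell}(x)}\big(|F|^2+|f|\big). \]
For $x\in\Omega_R$, the equation and Cauchy--Schwarz give
\[ |u_\ell(\ell^2,x)-u_\ell(0,x)|\leq C\big(m_\ell(x)^{1/2}+m_\ell(x)\big). \]
By Lebesgue differentiation, for a.e.\ $x$ and all small rational $\eps>0$,
\[ \limsup_{\ell\to0}m_\ell(x)\leq C\int_0^\eps(|F|^2+|f|)(t,x)\,dt . \]
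Hence $m_\ell(x)\to0$, and $u_\ell(\ell^2,x)\to u(0,x)$ for a.e.\ $x$.

Let $\bar a(t)=u_{\sqrt t}(t,X_t)$. We have $|\grad u_{\sqrt t}|\leq C/\sqrt t$, and $|X_t-X_0|=o(\sqrt t)$ because $\dot X\in L^2(0,T)$. As $\mu_0$ is absolutely continuous, $\bar a(t)\to u(0,X_0)$ as $t\to0$, almost surely on $\K_R$. Moreover, $\grad u\in L^2((0,T)\times\Omega)$, so (\ref{pathH1}), (\ref{mass}), and (\ref{moll}) show that
\[ \Theta(\eps)=\int_0^\eps\Big(t\,|a'|^2+\beta\,\frac{|a-\bar a|^2}t\Big)\,dt \]
has finite expectation for small $\eps$. Thus $\Theta(\eps)\to0$ almost surely.

Suppose $[t_1,t_2]\subset(0,\eps]$ is a $\delta$-crossing. Then $1\leq\Theta(\eps)\log(t_2/t_1)$, so $t_2\geq4t_1$ if $\eps$ is small. Choose $t_1'\in[t_1,2t_1]$ and $t_2'\in[t_2/2,t_2]$ with $|a-\bar a|^2(t_i')\leq\Theta(\eps)/\log2$. Since also $|a(t_i)-a(t_i')|^2\leq\Theta(\eps)\log2$,
\[ 1=|a(t_2)-a(t_1)|\leq|\bar a(t_2')-\bar a(t_1')|+C\Theta(\eps)^{1/2}. \]
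The right side tends to $0$ with $\eps$, which proves the claim.

By (\ref{Ufacts}) and the bounds on the energy and the second moments, $\int\rho_t\log^+\rho_t\leq C$ on $[0,T]$. Thus, uniformly in $t$,
\[ \mu_t(B_R\cap\{\rho_t\leq\delta\})\leq\delta|B_R|,\qquad\mu_t(\rho_t\geq N)\leq C/\log N . \]
By Fatou's lemma, $\limsup_{t\to0}r>0$ and $\liminf_{t\to0}r<\infty$ almost surely. If $\liminf_{t\to0}r=0$ or $\limsup_{t\to0}r=\infty$, there would be $\delta$-crossings arbitrarily close to $t=0$ for some $\delta\in2^{\mathbb Z}$, contradicting the claim. Proposition \ref{continuity} and Theorem \ref{crossing} complete the proof.
\end{proof}

\subsection{Uniqueness of Trajectories}\label{uniqsec}

\begin{thm}\label{unique}
Let $X$ and $Y$ be random paths on a common probability space whose laws are Lagrangian representations. If $X_{t_0}=Y_{t_0}$ almost surely for some $t_0\in[0,T]$, then $X=Y$ almost surely.
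\end{thm}

\begin{proof}
Let $\mathcal G$ be the event that both paths stay in $B_R$ and that the density along both stays in $[\delta,1/\delta]$. By Theorem \ref{bounds}, countably many such events cover almost all outcomes. It therefore suffices to work on $\mathcal G$, with constants depending on $\delta$.

Choose $\chi\in C_c^1((0,\infty))$ equal to $1$ on $[\delta,1/\delta]$, and let $z=\chi(\rho)v$ and $g=|Dz|$. On $\mathcal G$, both paths are integral curves of $z$. For small $\eps$, set
\[ \Phi_\eps(t)=\log\big(1+|X_t-Y_t|/\eps\big). \]
At time $\max(t_0,\eps^2)$, Cauchy--Schwarz gives $\Phi_\eps\leq\|\dot X-\dot Y\|_{L^2(0,T)}$. On $\mathcal G$, (\ref{lusin}) gives $|\Phi_\eps'|\leq C(Mg(X_t)+Mg(Y_t))$. In addition, $|\Phi_\eps'|\leq|\dot X-\dot Y|/\eps\leq\eps^{-2}+|\dot X-\dot Y|^2$. Combining these bounds and using that the density is at most $1/\delta$,
\begin{equation}\label{logest}
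\EE\Big[\one_{\mathcal G}\sup_{\eps^2\leq t\leq T}\Phi_\eps(t)\Big]\leq C+C\int_{\eps^2}^T\!\int_{\Omega_R}\min(Mg,\eps^{-2})\,dx\,dt .
\end{equation}
Let $g_1,g_2$ be as in Proposition \ref{sobolev}. For any $N$, we have $g\leq g_1+N+(g_2-N)^+$. Since $M$ is bounded on $L^2$, the contribution of $g_1$ to (\ref{logest}) is at most
\[ C\int_{\eps^2}^T\|g_1\|_2\,dt\leq C\Big(\int_0^Tt\,\|g_1\|_2^2\,dt\Big)^{1/2}\Big(\log\frac T{\eps^2}\Big)^{1/2}. \]
By the weak $L^1$ bound for $M$, the other two terms contribute at most
\[ C(1+N)+C\|(g_2-N)^+\|_{L^1}|\log\eps| . \]
Divide by $|\log\eps|$, and send $\eps\to0$ and then $N\to\infty$. This shows that the left side of (\ref{logest}) is $o(|\log\eps|)$. Wherever $X\neq Y$, however, $\liminf_{\eps\to0}\sup_{t\geq\eps^2}\Phi_\eps/|\log\eps|\geq1$. By Fatou's lemma, $X=Y$ almost surely on $\mathcal G$.
\end{proof}

\subsection{Lagrangian Exponential Formula for the Wasserstein Metric}\label{mainsec}
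Given $\tau>0$, let $\bt_k$ be the optimal map from $J_\tau^{k-1}\mu_0$ to $J_\tau^k\mu_0$. Define the discrete trajectories by $X_0^\tau=\id$ and $X_{k\tau}^\tau=\bt_k\circ\dots\circ\bt_1$, interpolated affinely in time.

\begin{thm}[Lagrangian exponential formula]\label{main}
Suppose $E$ satisfies Assumptions \ref{asU} and \ref{asG}. Let $\mu_0\in D(E)$ and $T>0$. The gradient flow has exactly one Lagrangian representation, and it is induced by a map. In particular, there is a flow $X_t(x)$, unique up to $\mu_0$-null sets, such that
\[ X_t(x)=x+\int_0^tv_s(X_s(x))\,ds,\qquad X_t\#\mu_0=\mu_t,\qquad t\in[0,T]. \]
As $\tau\to0$, the discrete trajectories and their velocities converge strongly:
\[ \int\Big(\sup_{t\leq T}|X_t^\tau-X_t|^2+\int_0^T|\dot X_t^\tau-\dot X_t|^2\,dt\Big)\,d\mu_0\to0 . \]
Thus (\ref{LEF}) holds in $L^2(\mu_0)$, uniformly for $t\in(0,T]$.
\end{thm}

\begin{remark}[initial data]
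Some hypothesis on $\mu_0$ is necessary, since no map sends a Dirac mass to the heat kernel. For arbitrary $\mu_0\in\overline{D(E)}$ we have $\mu_s\in D(E)$ for all $s>0$, so the theorem applies from any positive time.
\end{remark}

The flow has the following further properties.

\begin{thm}\label{properties}
Under the hypotheses of Theorem \ref{main}, let $\eta$ be the Lagrangian representation and $X$ the flow.
\begin{enumerate}[(i)]
\item For each $t$, there is a Borel map $X_t^{-1}$ with $X_t^{-1}\circ X_t=\id$ $\mu_0$-a.e.
\item For $\mu_0$-a.e.\ $x$, there is $c(x)>0$ with $c(x)\leq\rho_t(X_t(x))\leq1/c(x)$ for a.e.\ $t\in[0,T]$.
\item Every narrowly continuous solution of $\partial_t\nu+\dv(\nu v)=0$ with $0\leq\nu_t\leq\mu_t$ is given by $\nu_t=X_t\#\nu_0$. Two such solutions that are initially mutually singular remain so.
\item Let $\eta_n$ be probability measures on absolutely continuous paths whose time marginals converge narrowly to $\mu_t$ for every $t$. If
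\begin{equation}\label{action}
\limsup_{n\to\infty}\int\!\!\int_0^T|\dot Y_t|^2\,dt\,d\eta_n(Y)\leq E(\mu_0)-E(\mu_T),
\end{equation}
then $\eta_n\to\eta$ narrowly on $C([0,T];\Rd)$.
\end{enumerate}
\end{thm}

The passage from uniqueness to convergence in the proofs below follows the strategy of Ambrosio, Lisini, and Savar\'e \cite{ALS}.

\begin{proof}[Proof of Theorem \ref{main}: existence and uniqueness]
Given two Lagrangian representations, couple them so that the paths have the same starting point and are conditionally independent given that point. By Theorem \ref{unique}, the paths coincide. Hence the two representations are equal, and the conditional law given the starting point is a Dirac mass.
\end{proof}

\begin{proof}[Proof of Theorem \ref{properties}]
Conditioning on the position at time $t$, in place of the starting point, shows that the whole path is a function of $X_t$. This is (i). Statement (ii) is Theorem \ref{bounds}.

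For (iii), apply the superposition principle to $\nu_t$ and to $\mu_t-\nu_t$. The sum of the two resulting measures on paths is a Lagrangian representation, and so equals $\eta$. The first measure is therefore concentrated on the trajectories of $X$, which gives $\nu_t=X_t\#\nu_0$. Mutual singularity is preserved by (i).

For (iv), tightness of the initial marginals and (\ref{action}) make the sequence $\eta_n$ tight. Let $Y$ be a random path whose law is a limit point. Then $Y_t$ has law $\mu_t$, and $\EE\int_0^T|\dot Y|^2\leq\int_0^T\sigma^2$ by lower semicontinuity and (\ref{energy}). Differentiating $\EE\,\zeta(Y_t)=\int\zeta\,d\mu_t$ shows that, for a.e.\ $t$, $\dot Y_t-v_t(Y_t)$ is orthogonal to $\grad\zeta(Y_t)$ for every test function $\zeta$. It is then orthogonal to $v_t(Y_t)$ as well, so
\[ \EE\int_0^T|\dot Y_t-v_t(Y_t)|^2\,dt=\EE\int_0^T|\dot Y_t|^2\,dt-\int_0^T\sigma^2\leq0 . \]
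Thus the law of $Y$ is a Lagrangian representation, and it equals $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}: convergence]
Let $n=\lceil T/\tau\rceil$. By (\ref{energy}),
\[ \int\!\!\int_0^T|\dot X_t^\tau|^2\,dt\,d\mu_0\leq\sum_{k=1}^n\frac{W_2^2(J_\tau^{k-1}\mu_0,J_\tau^k\mu_0)}\tau\leq\frac{E(\mu_0)-E(J_\tau^n\mu_0)}{1+\lambda\tau/2}. \]
Since $J_\tau^n\mu_0\to\mu_T$ and $E$ is lower semicontinuous, the laws of $X^\tau$ satisfy (\ref{action}). Each step has length $O(\sqrt\tau)$ in $W_2$, so their time marginals converge to $\mu_t$. By Theorem \ref{properties}(iv), the law of $X^\tau$ converges to that of $X$.

As $X_0^\tau=X_0=\id$, this says that $(\id\times X^\tau)\#\mu_0\to(\id\times X)\#\mu_0$ narrowly. Hence $X^\tau\to X$ in $\mu_0$-measure, with values in $C([0,T];\Rd)$ \cite[Lemma 5.4.1]{AGS}. Consider the Hilbert space $L^2(\mu_0;H^1(0,T))$ with squared norm
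\[ \int\Big(|Y_0|^2+\int_0^T|\dot Y_t|^2\,dt\Big)\,d\mu_0 . \]
The family $X^\tau$ is bounded in this space, so it converges weakly to $X$. By (\ref{action}) and (\ref{energy}), $\limsup\|X^\tau\|\leq\|X\|$. The convergence is therefore strong.
\end{proof}

\end{document}
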